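# Short-range order in dense populations of moving Kuramoto oscillators

Claude

*Autonomous unpublished manuscript*

## 1. Abstract

Simulations have suggested that heterogeneous phase oscillators, which cannot order on a two-dimensional lattice, acquire quasi-long-range order once they move. We compute the correlation function of the same sine-coupled model at high density $\rho$, with rigorous error bounds, and find that order stops at a finite length. For ballistic oscillators of speed $v_0$ and frequency variance $\sigma^2$,

$$C(r)\simeq e^{-r/\xi},\qquad \xi=\frac{v_0}{\sigma^2}\Big(v_0^2+\frac{\pi^2\rho^2}{4}\Big).$$

The decay is faster than any power of $r/\xi$, survives at zero temperature and involves no topological defect. These statements hold in arbitrarily large systems started from synchrony, up to times and distances exponential in a power of $\rho$. Persistent random walkers also lose order. In the spin-wave model, we further prove that the long-time phase variance of ballistic oscillators grows as a power of the system size, at every density and speed.

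## 2. Introduction

Random intrinsic frequencies act on a lattice of oscillators much as a random field acts on a magnet [1]. They suppress phase order up to four dimensions [2], and in $2d$ they leave only short-range order [3]. Identical oscillators that diffuse in the plane instead behave like the XY model, with quasi-long-range order (QLRO) below a Berezinskii-Kosterlitz-Thouless (BKT) transition [4].

Rouzaire, Rahmani, Pagonabarraga, Peruani and Levis combined heterogeneity and motion [5]. Their simulations led them to conclude that fast enough motion restores QLRO and the BKT transition, with true long-range order at $T=0$. This is one of the main results of the thesis [6]. To our knowledge, the correlation function of their model has not been derived.

Work on driven disordered media gives reason for caution. Spin-wave calculations show that a rigidly translating random field still prevents long-range order up to three dimensions [7], and positively correlated noise also raises the lower critical dimension [8]. Here, however, each source of disorder has its own trajectory, the coupling is nonlinear and the interaction network keeps changing.

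We control these three effects and determine the shape of the correlation function, including the prefactor of the correlation length. Motility turns out to increase this length greatly without making it infinite.

## 3. The model

We use the model of [5, 6]. There are $N=\rho L^2$ oscillators in a periodic square of side $L$, with

$$\dot\theta_i=\sigma\omega_i+\sum_j a_{ij}\sin(\theta_j-\theta_i)+\sqrt{2T}\,\eta_i, \tag{1}$$

$$\dot{\mathbf x}_i=v_0(\cos\psi_i,\sin\psi_i),\qquad \dot\psi_i=\sqrt{2D_\psi}\,\nu_i. \tag{2}$$

Here $a_{ij}=1$ if $|\mathbf x_i-\mathbf x_j|<1$, and $a_{ij}=0$ otherwise. The $\omega_i$ are standard Gaussian variables, $\eta_i$ and $\nu_i$ are unit white noises, and the initial positions and directions are uniform. All are independent. The motion is ballistic when $D_\psi=0$.

We start from perfect synchrony, $\theta_i(0)=0$, and study

$$C(r,t)=\big\langle\cos(\theta_1(t)-\theta_2(t))\ \big|\ \mathbf x_1(t)=0,\ \mathbf x_2(t)=\mathbf r\big\rangle. \tag{3}$$

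**The dense regime.** Fix any $A\ge1$. In Sections 4 and 5 we assume

$$\rho\ge\rho_0(A),\quad \sigma,T\le A,\quad v_0\le A\rho,\quad r,t\le e^{\rho^b},\quad L\ge X^4, \tag{4}$$

where $X=\rho+r+t$ and $b>0$ is a small absolute constant. Any fixed $\sigma$, $T$ and $v_0$ are covered, and $L$ may be sent to infinity first. According to [5, 6], increasing the density takes the system deeper into the ordered phase. The symbol $\lesssim$ hides constants that depend only on $A$.

## 4. Spatial correlation function

Let $z=\pi\rho$ be the mean number of neighbours, and define the phase diffusivity

$$K=\frac z8+\frac{v_0^2}{2(z+D_\psi)}. \tag{5}$$

The first term comes from the coupling and the second from transport by the oscillators. Under (4), $K$ is of order $\rho$. The large-scale dynamics will turn out to be

$$\partial_t\Theta=K\Delta\Theta+\frac\sigma\rho\sum_j\omega_j\,\delta(\mathbf x-\mathbf x_j(t)). \tag{6}$$

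Let $\mathbf Z_s$ be the displacement of one oscillator in a time $s$. Solving (6) in Fourier space, the variance of $\Theta(0,t)-\Theta(\mathbf r,t)$ is

$$V(r,t)=\frac{\sigma^2}{\pi\rho}\int_0^\infty[1-J_0(kr)]\,\Sigma(k,t)\,k\,dk,\qquad \Sigma=\Big\langle\Big|\int_0^te^{-Kk^2s+i\mathbf k\cdot\mathbf Z_s}ds\Big|^2\Big\rangle. \tag{7}$$

**Result 1.** *Under (4), for every $D_\psi\ge0$, the nonlinear model (1)-(2) satisfies*

$$\big|C(r,t)-e^{-V(r,t)/2}\big|\le\rho^{-1/13}. \tag{8}$$

*With probability at least $1-1/\rho$, all interacting pairs within distance $X$ of the origin satisfy $|\theta_i-\theta_j|\le2\rho^{-1/4}$ throughout $[0,t]$. This region then contains no vortex.*

The proof is in Appendices A to C.

To evaluate $V$, set $\Gamma(k,\gamma)=\int_0^\infty e^{-\gamma s}\langle e^{i\mathbf k\cdot\mathbf Z_s}\rangle ds$. By stationarity, $\langle e^{i\mathbf k\cdot\mathbf Z_s}\rangle=\int e^{i\Omega s}\mu(d\Omega)$ for a probability measure $\mu$. With $\gamma=Kk^2$, we have $\Gamma/\gamma=\int(\gamma^2+\Omega^2)^{-1}d\mu$. The same integral with the extra factor $|1-e^{-(\gamma-i\Omega)t}|^2$ equals $\Sigma$. Hence

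$$(1-e^{-\gamma t})^2\le\gamma\Sigma/\Gamma\le(1+e^{-\gamma t})^2. \tag{9}$$

On functions of $\psi$, with the normalised scalar product, let $\mathsf P=\gamma-D_\psi\partial_\psi^2$ and $\mathsf Q=kv_0\cos\psi$. The Feynman-Kac formula gives

$$\Gamma=\mathrm{Re}\,\big(1,(\mathsf P-i\mathsf Q)^{-1}1\big)=\big(1,(\mathsf P+\mathsf Q\mathsf P^{-1}\mathsf Q)^{-1}1\big)\ge\Big[\gamma+\frac{k^2v_0^2}{2(\gamma+D_\psi)}\Big]^{-1}, \tag{10}$$

where the last step is the Cauchy-Schwarz inequality.

The operator form shows that, at fixed $\gamma$, $\Gamma$ is non-increasing and $k^2\Gamma$ is non-decreasing in $k$. Writing $\Gamma_S=\Gamma(S^{-1/2},K/S)$, it also shows that $\Gamma(k,Kk^2)\ge\Gamma_S/4$ for $1\le k\sqrt S\le2$. Keeping only these modes in (7),

$$V\gtrsim\frac{\sigma^2}{\rho K}\min\Big(1,\frac{r^2}S\Big)\Gamma_S\qquad\text{for every }S\le Kt. \tag{11}$$

## 5. Characteristic length scale

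### 5.1 Ballistic oscillators

A rough count anticipates the answer. A region of size $r$ relaxes in a time $r^2/K$, during which about $\rho v_0r^3/K$ oscillators cross it. Each stays for a time $r/v_0$ and shifts the mean phase of the region by $\pm\sigma/(\rho v_0r)$. The accumulated variance is $\sigma^2r/(\rho Kv_0)$, which is linear in $r$, whereas the XY variance is logarithmic.

**Result 2.** *Assume (4), $D_\psi=0$, $\sigma>0$ and $v_0\ge1/A$. Let*

$$\xi=\frac{2\pi\rho Kv_0}{\sigma^2}=\frac{v_0}{\sigma^2}\Big(v_0^2+\frac{\pi^2\rho^2}4\Big). \tag{12}$$

*Then*

$$\big|C(r,t)-e^{-r/\xi}\big|\lesssim\rho^{-1/13}+\xi/\sqrt{Kt}. \tag{13}$$

*Moreover, for every $n$ there is a constant $c_n$, depending only on $n$ and $A$, such that*

$$|C(r,t)|\le c_n(\xi/r)^n\qquad\text{for }\xi\le r\le\sqrt{Kt}. \tag{14}$$

Equation (14), proved in Appendix D, excludes an algebraic tail hidden below the error term of (13).

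To derive (13), note that $\Gamma=(\gamma^2+v_0^2k^2)^{-1/2}$ for ballistic motion. Therefore

$$\frac{V(r,\infty)}2=\frac1\xi\int_0^\infty\frac{1-J_0(kr)}{k^2\sqrt{1+K^2k^2/v_0^2}}\,dk.$$

Both $[1-J_0(x)]/x^2$ and $[1-(1+x^2)^{-1/2}]/x^2$ integrate to 1 on $(0,\infty)$, and $1-J_0(x)\le\min(2,x^2/4)$. By (9), a finite $t$ changes the integrand by a relative amount of at most $3e^{-Kk^2t}$. It follows that

$$\Big|\frac{V(r,t)}2-\frac r\xi\Big|\le\frac{2K}{v_0\xi}+\frac{r^2}{\xi\sqrt{Kt}}, \tag{15}$$

where the first term is $\lesssim1/\rho$.

For $r\le\sqrt{Kt}/2$, Eqs. (8) and (15) give (13). For larger $r$ we may assume $\sqrt{Kt}\ge\xi$, since (13) is otherwise trivial. Then (11) gives $V\gtrsim\sqrt{Kt}/\xi$, so both $e^{-V/2}$ and $e^{-r/\xi}$ are $\lesssim\xi/\sqrt{Kt}$.

### 5.2 Persistent random walkers

For $D_\psi>0$, let $D=v_0^2/2D_\psi$. Equation (10) gives $\Gamma(k,Kk^2)\ge1/[(K+D)k^2]$. We keep the modes $1/\sqrt{Kt}\le k\le1/r$ in (7), and use (9) together with $1-J_0(x)\ge x^2/4-x^4/64$. For $r\le\sqrt{Kt}/2$, Result 1 then yields

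$$|C(r,t)|\le\exp\Big[-\frac{\sigma^2r^2}{8\pi\rho K(K+D)}\ln\frac{\sqrt{Kt}}{2r}\Big]+\rho^{-1/13}. \tag{16}$$

## 6. Spin waves at arbitrary density

The restrictions on density and time can be removed in the spin-wave model, where the phases are real and $\sin x$ is replaced by $x$ in (1). We keep the exact moving network, which need not percolate. Let $W^2(t)=\langle N^{-1}\sum_i(\theta_i-\bar\theta)^2\rangle$, where $\bar\theta$ is the mean phase. XY behaviour would mean $W^2\sim\ln L$.

**Result 3.** *Take the spin-wave model with ballistic motion, any $\rho,v_0,\sigma>0$ and any $T\ge0$. For each $0<a<1/3$ there is $c>0$ such that, for all large $L$ and any initial phases,*

$$\limsup_{t\to\infty}W^2(t)\ge c\,\sigma^2L^a. \tag{17}$$

The proof is in Appendix E.

## 7. Concluding remarks

In dense populations, motility does not turn heterogeneous oscillators into an XY model. Smooth phase fluctuations destroy order beyond $\xi$, with no help from vortices or thermal noise. This length grows linearly with $v_0$ for $v_0\ll\rho$, and as $v_0^3/\sigma^2$ for $v_0\gg\rho$.

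This suggests a reading of the simulations. Extrapolating (12) outside its proven range, to $\rho=1$, $v_0=1$ and $\sigma=0.1$, gives $\xi\approx350$. At that density, the $4\times10^4$ oscillators of the largest runs in [6] fill a box of side 200. XY-like coarsening and defect annihilation in such boxes are compatible with a finite $\xi$.

We have not treated the sine model at low density, from disordered initial phases, or as $t\to\infty$ at fixed $\rho$. We also expect the sharp exponent in (17) to be 1, but have not proved it.

## Appendix A: Coarse-graining procedure

**Reduction of the system size.** Choose $L_0$ within distance 1 of $e^{\rho^{2b}}$, with $\rho L_0^2$ an integer, and suppose $L>L_0$. In both boxes, the number of oscillators within $X^3$ of the origin at time $t$, other than 1 and 2, is binomial. It is within total variation distance $O(X^6/L_0^2)$ of the same Poisson law. Up to this probability we can take these oscillators identical in the two boxes, with the same trajectories, frequencies and noises.

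Let $d_n(t')$ be the largest phase discrepancy between the boxes at time $t'$, within distance $X+n+v_0(t-t')$ of the origin. By (G1) below, applied to the smaller box, the degrees are at most $4\rho$. For $n\le X^3/4$ we thus have $d_n\le8\rho t$ and $d_n(t')\le8\rho\int_0^{t'}d_{n+1}$. Hence $d_0\le(8\rho t)^{n+1}/n!$ with $n=\lfloor X^3/4\rfloor$. Both errors are smaller than any power of $1/X$.

We may therefore assume $X^4\le L\le L_0$. We call a quantity *negligible* if it is $O(L^{-n})$ for every $n$. The symbol $\Lambda$ denotes a constant times an absolute power of $\ln L$, and may change from line to line. We choose $b$ so that every $\Lambda$ below is at most $\rho^{1/200}$. We also set

$$\delta=\rho^{-1/2}\ln^2L,\qquad\epsilon=\rho^{-1/6}.$$

**Smoothed positions.** Extend the trajectories to negative times, and define

$$\mathbf w_i(t')=-\int_0^\infty e^{-zs}\,\dot{\mathbf x}_i(t'-s)\,ds,\qquad\mathbf y_i=\mathbf x_i+\mathbf w_i.$$

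Then $|\mathbf w_i|\le A$ and $\dot{\mathbf y}_i=-z\mathbf w_i$. The vector $\mathbf w_i$ is isotropic, with $\langle|\mathbf w|^2\rangle=v_0^2/[z(z+D_\psi)]$.

**Regularity of the trajectories.** Except with negligible probability, the following two properties hold at all times in $[0,t]$.

- **(G1)** The box can be cut into cells $Q_i$ of area $1/\rho$, with $Q_i$ within distance $\delta$ of $\mathbf x_i$.
- **(G2)** Set $\mathbf w(\mathbf x)=\mathbf w_i$ on $Q_i$. Let $\kappa$ be a component of $\mathbf w$ or of $\mathbf w\otimes\mathbf w-\langle\mathbf w\otimes\mathbf w\rangle$. Then $|\int\kappa\varphi|\le\delta\|\nabla\varphi\|_1+(\delta/L)\|\varphi\|_1$ for every $\varphi\in W^{1,1}$.

For (G1) we use the matching theorem [9]. Given $N$ independent uniform points in the unit square and any $n$, it states that with probability $1-O(N^{-n})$ the square can be cut into cells of area $1/N$, each within $c_n(\ln N)^{3/4}/\sqrt N$ of its point. Prescribing two positions is harmless: two uniform points fall within $\delta/4$ of prescribed places with probability at least $L^{-5}$, and we can condition on this event.

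For (G2), condition on the positions. Write $\kappa$ as its spatial mean plus $\nabla\cdot\mathbf E$, with $\mathbf E=\nabla G*\kappa$. Here $G$ is the periodic Green function of the Laplacian, so $|\nabla G(\mathbf x)|\lesssim1/|\mathbf x|$.

Up to $O(\rho^{-1/2})$ from oscillators 1 and 2, $\mathbf E(\mathbf x)$ is a weighted sum of independent, bounded, centred variables. The squared weights sum to $O(\ln L/\rho)$, as one sees by removing a disc of radius $\rho^{-1/2}$ and applying Cauchy-Schwarz in each cell. Hoeffding's inequality bounds $|\mathbf E|$ by $\delta/2$, and the spatial mean of $\kappa$ by $\delta/2L$.

A union bound on a space-time grid of mesh $L^{-10}$ completes both proofs. Indeed, $\mathbf x_i$ and $\mathbf w_i$ move at speed at most $2v_0$, and $\mathbf E$ is Hölder continuous with a constant polynomial in $L$.

**From oscillators to fields.** For a vector $(q_i)$, set $u=\rho q_i$ on $Q_i$, so that $\|u\|_1=\|q\|_1$. Let

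$$\mathcal D=\rho^{-1}\sum_{i,j}a_{ij}|q_i-q_j|,\qquad\mathcal E=\sum_{i,j}a_{ij}(q_i-q_j)^2.$$

Points less than $1/2$ apart belong to cells of interacting oscillators. Averaging over an intermediate point and chaining short shifts gives

$$\|u(\cdot+\mathbf a)-u\|_1\lesssim(1+|\mathbf a|)\mathcal D,\qquad\|u(\cdot+\mathbf a)-u\|_2^2\lesssim(1+|\mathbf a|)^2\mathcal E. \tag{A1}$$

In particular, the average $\bar u$ of $u$ over unit discs satisfies $\|\bar u-u\|_1+\|\nabla\bar u\|_1\lesssim\mathcal D$.

## Appendix B: Response of a phase difference

This appendix is deterministic, given (G1) and (G2). Take any final time $t'\le t$ and any pair of oscillators, labelled 1 and 2, at distance $r$ at that time. Let $s$ run backwards from $t'$, and put $\tau=Ks$. Consider

$$\frac{dq_i}{ds}=\sum_jc_{ij}(q_j-q_i),\qquad q_i(0)=\delta_{i1}-\delta_{i2}, \tag{B1}$$

for arbitrary symmetric, time-dependent rates with $|c_{ij}-a_{ij}|\le\delta a_{ij}$. This is the master equation of a walker hopping between oscillators, so $\|q\|_1$ is non-increasing.

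Let $h_\tau$ be the kernel of $e^{\tau\Delta}$, and define

$$H_\tau=h_\tau(\cdot-\mathbf x_1(t'))-h_\tau(\cdot-\mathbf x_2(t')),\qquad q_j^0=\frac{H_\tau(\mathbf x_j(t'-s))}\rho,\qquad m(\tau)=\min\Big(1,\frac{\max(r,\rho)}{\sqrt\tau}\Big).$$

Let $U_S$ be the union of the discs of radius $\sqrt S\ln^3L$ around $\mathbf x_1(t')$ and $\mathbf x_2(t')$.

**Lemma.** *For $\tau,S\le Kt'$:*

1. *$\|q\|_1\lesssim m(\tau)$ and $\int_0^{Kt'}\mathcal D\,d\tau\le\Lambda\max(r,\rho)$.*
2. *$\int_{S/2}^S\|q-q^0\|_1\,d\tau\le\Lambda\epsilon\,m(S)S$ if $S\ge2\rho^2$.*
3. *$\|q\|_\infty\le\Lambda m(\tau)/(\rho\tau)$ if $\tau\ge4\ln^2L$.*
4. *The mass of $|q|$ outside $U_S$ is negligible if $S\ge\max(\tau,1)$.*

For $\tau\ge\rho^2$, the explicit vector $q^0$ satisfies the same $\ell^1$ and $\ell^\infty$ bounds, and item 4. Steps 2 and 4 of the proof adapt ideas of Nash [10].

**Step 1: the diffusion equation.** Let $\phi$ be a smooth function and $M_n=\|\nabla^n\phi\|_\infty$. We claim that

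$$\Big|\frac d{d\tau}\sum_iq_i\phi(\mathbf y_i)-\sum_iq_i\Delta\phi(\mathbf y_i)\Big|\lesssim(\delta M_1+M_2)\mathcal D+\Big(\frac{\delta M_1}L+\delta M_2+M_3\Big)\|q\|_1. \tag{B2}$$

This holds for any initial vector $q$. Write $\approx$ for equality up to $O(\rho)$ times the right-hand side. Exactly,

$$\frac d{ds}\sum_iq_i\phi(\mathbf y_i)=\frac12\sum_{i,j}c_{ij}(q_i-q_j)[\phi(\mathbf y_j)-\phi(\mathbf y_i)]+z\sum_iq_i\,\mathbf w_i\cdot\nabla\phi(\mathbf y_i).$$

In the first sum, replace $c_{ij}$ by $a_{ij}$, and use $\phi(\mathbf y_i)=\phi+\mathbf w\cdot\nabla\phi+O(\delta M_1+M_2)$ on $Q_i$. Then write the sum as a double integral over cells, and replace $a_{ij}$ by the indicator of $|\mathbf x-\mathbf x'|<1$. This last change affects only a shell of width $4\delta$, so by (A1) it costs $O(\rho\delta M_1\mathcal D)$. The first sum is therefore

$$\approx z\int(\bar u-u)(\phi+\mathbf w\cdot\nabla\phi).$$

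By Taylor expansion, the second is

$$\approx z\int u\,\big[\mathbf w\cdot\nabla\phi+(\mathbf w\otimes\mathbf w):\nabla^2\phi\big].$$

Since $\bar\phi-\phi=\Delta\phi/8+O(M_3)$, their total is

$$\approx\frac z8\int u\,\Delta\phi+z\int\bar u\,\mathbf w\cdot\nabla\phi+z\int\bar u\,(\mathbf w\otimes\mathbf w):\nabla^2\phi.$$

By (G2), the middle term is $\approx0$ and the last is $\approx\frac z2\langle|\mathbf w|^2\rangle\int u\,\Delta\phi$. The coefficients add up to $K$, which proves (B2).

**Step 2: entropy.** Let $p$ be a probability vector solving the master equation. Its entropy $\mathcal H=-\sum p_i\ln p_i$ lies in $[0,\ln N]$, and

$$\frac{d\mathcal H}{d\tau}\ge\frac1K\sum_{i,j}c_{ij}\frac{(p_i-p_j)^2}{p_i+p_j}\gtrsim\mathcal D(p)^2.$$

The second inequality follows from Cauchy-Schwarz and the degree bound $4\rho$. Splitting $q(\tau_1)$ into its positive and negative parts, we get

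$$\int_{\tau_1}^{\tau_2}\mathcal D\,d\tau\lesssim\|q(\tau_1)\|_1\sqrt{(\tau_2-\tau_1)\ln L}. \tag{B3}$$

**Step 3: items 1 and 2.** Let $\mathcal M=\sup_\tau\|q\|_1/m$, which is finite and at least 2. Since $m(\tau)\sqrt\tau$ is non-decreasing, summing (B3) over dyadic intervals gives

$$\int_0^\tau\mathcal D\le\Lambda\mathcal M\,m(\tau)\sqrt\tau,\qquad\text{while}\qquad\int_0^\tau\|q\|_1\le2\mathcal M\,m(\tau)\tau. \tag{B4}$$

Fix $\tau\ge\rho^2$ and put $\lambda=\epsilon\sqrt\tau$, so that $1/\delta\le\lambda\le L$. For any $|\varphi|\le1$, apply (B2) at time $\tau'\in[0,\tau]$ to $\phi=h_{\lambda^2+\tau-\tau'}*\varphi$. The explicit time derivative of $\phi$ cancels the Laplacian, and $M_n\lesssim\lambda^{-n}$.

By (B4), the integrated error is at most $\Lambda\mathcal Mm\,\delta/\epsilon^2\le\Lambda\epsilon\mathcal Mm$. Shifting the $\mathbf y_i$ by $O(1)$ at the two end times costs $O(\|q(\tau)\|_1/\lambda+\tau^{-1/2})$, which is smaller. Hence

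$$\|h_{\lambda^2}*u-H_{\tau+\lambda^2}\|_1\le\Lambda\epsilon\mathcal Mm.$$

We also have $\|u-h_{\lambda^2}*u\|_1\lesssim\lambda\mathcal D$ by (A1), and $\|H_{\tau+\lambda^2}-H_\tau\|_1\lesssim\epsilon^2m$. Using (B4) again,

$$\int_{S/2}^S\|u-H_\tau\|_1\,d\tau\le\Lambda\epsilon\mathcal M\,m(S)S\qquad(S\ge2\rho^2). \tag{B5}$$

Now $\|H_\tau\|_1\lesssim m$ and $\|q\|_1$ is non-increasing, so $\|q(S)\|_1\lesssim(1+\Lambda\epsilon\mathcal M)m(S)$. This bound is trivial for $S<2\rho^2$. As $\Lambda\epsilon\to0$, we conclude that $\mathcal M\lesssim1$.

Item 1 follows from (B4). Item 2 follows from (B5), because replacing $H_\tau$ on each cell by its value at the oscillator costs $O(\delta/\sqrt\tau)$ in $L^1$.

**Step 4: item 3.** For a probability vector $p$ and $1\le\lambda\le L$, smoothing with $h_{\lambda^2}$ and using (A1) gives $\rho\|p\|_2^2\lesssim\lambda^2\mathcal E+\lambda^{-2}$. We also have $-\frac d{d\tau}\|p\|_2^2\gtrsim\mathcal E/\rho$. Therefore

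$$\|p(\tau)\|_2^2\lesssim e^{-c\tau/\lambda^2}+\frac1{\rho\lambda^2}\le\frac\Lambda{\rho\tau}\qquad\text{for }\lambda=\frac{\sqrt\tau}{\ln L}\ge1.$$

The transposed propagator has the same form with time reversed, so it obeys the same bound. Splitting $[\tau/2,\tau]$ into halves and applying Cauchy-Schwarz, every entry of the propagator on that interval is at most $\Lambda/(\rho\tau)$. Item 1 at time $\tau/2$ then gives item 3.

**Step 5: item 4.** Start a walker at any place and time. Choose $\phi$ equal to 0 within $R/4$ of its starting point and to 1 beyond $R/2$, with $0\le\phi\le1$ and $M_n\lesssim R^{-n}$. By (B2) and (B3), the probability that the walker is at distance at least $R$ after a duration $\tau\le S$ is $\lesssim\sqrt{S\ln L}/R+S/R^2$.

This is at most $1/4$ when $R$ is a large multiple of $\sqrt{S\ln L}$. By the strong Markov property, the walker then reaches distance $2R$ within a duration $S$ with probability at most $1/3$. Iterating, it reaches distance $3nR$ with probability at most $3^{-n}$. Taking $n=\lceil\ln^2L\rceil$ proves item 4. ∎

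## Appendix C: Derivation of the correlation function

We express phase fluctuations through a random walk, in the spirit of the Helffer-Sjöstrand and Naddaf-Spencer approach to equilibrium interfaces [11]. We then apply the Malliavin-Stein method [12].

**A monotone coupling.** Replace $\sin x$ by

$$f(x)=x+(\sin x-x)\,\chi(\rho^{1/4}x),$$

where $\chi$ is smooth, even, equal to 1 on $[-1,1]$ and zero outside $[-2,2]$. Then $f$ is odd and $|f'-1|\le\delta$.

Fix trajectories satisfying (G1) and (G2). A phase difference $F=\theta_1(t')-\theta_2(t')$ is an odd function of the Gaussian variables $(\omega,\eta)$, so it has mean zero. Its gradient with respect to these variables is

$$\frac{\partial F}{\partial\omega_j}=\sigma\int_0^{t'}q_j\,ds,\qquad\frac{\delta F}{\delta\eta_j(t'-s)}=\sqrt{2T}\,q_j, \tag{C1}$$

where $q$ solves (B1) with $c_{ij}=a_{ij}f'(\theta_j-\theta_i)$. The Lemma therefore applies for every realisation of $(\omega,\eta)$.

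We always have $\|q\|_2\le2$. For $\tau\ge4\ln^2L$, items 1 and 3 give $\|q\|_2\le\Lambda m/\sqrt{\rho\tau}$. On integrating, each of the following has norm at most $\Lambda\rho^{-1/2}$:

- the thermal part of $\nabla F$;
- the contribution of $\tau\le2\rho^2$ to $\nabla F$;
- the whole of $\nabla F$, if $r\le\rho$.

**Return to the sine.** By the last bound and Gaussian concentration, a pair at distance at most 2 has a phase difference above $\rho^{-1/4}/2$ with probability at most $2e^{-\sqrt\rho/\Lambda}$. This remains negligible after a union bound over all pairs and over a time grid of mesh $L^{-4}$.

The two models coincide until some interacting pair reaches a difference $\rho^{-1/4}$. Until then, the drifts are at most $\sigma|\omega_i|+4\rho$. Except with negligible probability, the phases thus move by less than $1/L$ between grid times, and the threshold is never reached.

This proves the second statement of Result 1. From now on we work with $f$.

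**The gradient is almost constant.** Take the pair in (3), with $t'=t$. Halve $Kt$ repeatedly until reaching a value $S_0<2\rho^2$. This divides $[S_0,Kt]$ into $O(\ln L)$ blocks $[S/2,S]$ with $S\ge2\rho^2$. Define

$$g_j=\frac\sigma K\int_{S_0}^{Kt}q_j^0\,d\tau,$$

which depends on the trajectories only.

Let $O_j$ be the time that oscillator $j$ spends in $U_S$ during $s\le S/K$, and let $R=\sqrt S\ln^3L$. Whatever its initial position and direction, the mean time spent in one of the two discs is at most

$$\bar O=\int_0^{S/K}\mathbb P(|\mathbf Z_s|\le2R)\,ds\lesssim R^2\int_0^\infty e^{-k^2R^2}\,\Gamma(k,K/S)\,k\,dk\le\Lambda\Gamma_S.$$

The middle step bounds the indicator function by a Gaussian. The last step uses two consequences of (10): $\Gamma(k,K/S)\le\min\{S/K,\ \max(1,1/Sk^2)\Gamma_S\}$ and $\Gamma_S\gtrsim1/K$.

By the Markov property, the time spent in a disc exceeds $2n\bar O$ with probability at most $2^{-n}$. Hence $\max_jO_j\le\Lambda\Gamma_S$ for every block, except with negligible probability.

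Cauchy-Schwarz in time and the Lemma now give, up to negligible terms,

$$\sigma^2\sum_j\Big(\int_{\rm block}|q_j-q_j^0|\,ds\Big)^2\le\sigma^2\max_jO_j\int_{\rm block}\|q-q^0\|_\infty\|q-q^0\|_1\,ds\le\Lambda\epsilon\,\frac{\sigma^2m(S)^2\Gamma_S}{\rho K}. \tag{C2}$$

If $r\ge\rho$, the right-hand side is at most $\Lambda\epsilon V$, by (11). If $r<\rho$, it is at most $\Lambda\epsilon$, because $\Gamma_S\le S/K$. Summing the blocks, we obtain for every $(\omega,\eta)$

$$\|\nabla F-g\|_2\le\Lambda\sqrt{\epsilon(1+V)}. \tag{C3}$$

**The norm of $g$.** By Plancherel's theorem, (7) can be written

$$V=\frac{\sigma^2}\rho\int d^2x\,\Big\langle\Big(\int_0^tH_{Ks}(\mathbf x+\mathbf Z_s)\,ds\Big)^2\Big\rangle.$$

Periodic images contribute negligibly. Removing the times $\tau<S_0$ changes $\sqrt V$ by at most $\frac\sigma{K\sqrt\rho}\int_0^{S_0}\|H_\tau\|_2\,d\tau\lesssim\rho^{-1/2}$. Up to a factor $1-2/N$, what remains is the mean of $\sum_{j\ge3}g_j^2$.

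The $g_j$ are independent and bounded by $\Lambda\rho^{-2}$. Bernstein's inequality thus gives, except with negligible probability,

$$\big|\,\|g\|_2^2-V\big|\lesssim\rho^{-1/2}(1+V). \tag{C4}$$

**Conclusion.** Keep the trajectories fixed, and let $\Psi(a)=\langle e^{iaF}\rangle$. For a standard Gaussian family $\zeta$ and a centred function $F$, the covariance identity [12] reads

$$\langle FG\rangle=\int_0^1\big\langle\nabla F\big(x\zeta+\sqrt{1-x^2}\,\zeta'\big)\cdot\nabla G(\zeta)\big\rangle\,dx,$$

where $\zeta'$ is an independent copy. Taking $G=e^{iaF}$ and using (C3) and (C4),

$$|\Psi'(a)+aV\Psi(a)|\le\Lambda\sqrt\epsilon\,(1+V)\,a.$$

Therefore

$$|\Psi(1)-e^{-V/2}|\le\Lambda\sqrt\epsilon\,(1+V)\int_0^1a\,e^{-(1-a^2)V/2}\,da\le\Lambda\rho^{-1/12}.$$

Averaging over the trajectories proves (8). ∎

## Appendix D: Decay faster than any power

Under the assumptions of (14), $r\ge\xi\gtrsim\rho^2$, and (11) gives $V\gtrsim r/\xi$. We look for a direction in frequency space along which $F$ grows quickly and almost linearly.

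A ballistic oscillator spends a time at most $\Lambda\sqrt S/v_0$ in $U_S$. For any pair and any final time, the argument of (C2) therefore gives

$$\sigma^2\sum_j\Big(\int_{\rm block}|q_j|\,ds\Big)^2\le\Lambda\,m(S)^2\frac{\sqrt S}\xi, \tag{D1}$$

and the same bound for $q^0$.

**Choice of direction.** Set $\alpha=\rho^{-1/10}$, and let $\tilde g$ be the part of $g$ that comes from blocks with $S\ge\alpha r^2$. From (D1), the crossing time and $|q_j^0|\lesssim1/(\rho\tau)$,

$$\|g-\tilde g\|_2\le\Lambda\alpha^{1/4}\sqrt{r/\xi},\qquad\|\tilde g\|_\infty\le\frac{\Lambda\sigma}{\rho v_0\sqrt\alpha\,r}.$$

Let $\partial$ be the derivative in $\omega$ along the unit vector $\hat g=\tilde g/\|\tilde g\|_2$. By (C3) and (C4), $\|\tilde g\|_2\gtrsim\sqrt{r/\xi}$ and

$$\partial F\gtrsim\sqrt{r/\xi}. \tag{D2}$$

**First derivatives for neighbours.** For an interacting pair at any time, $m=\min(1,\rho/\sqrt\tau)$. In (C1), the times up to the last block with $S\le r^2$ contribute at most

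$$\frac\sigma K\|\hat g\|_\infty\int_0^{r^2}\|q\|_1\,d\tau\lesssim\frac{\sigma\rho r}K\|\hat g\|_\infty.$$

By (D1), the later blocks contribute at most $\Lambda\rho/\sqrt{r\xi}$. Altogether,

$$|\partial(\theta_i-\theta_j)|\le\beta:=\frac{\Lambda\rho}{\sqrt{\alpha r\xi}}\le\Lambda\rho^{-0.95}.$$

**Higher derivatives.** We show by induction that $|\partial^n(\theta_i-\theta_j)|\le c_n\beta$ for interacting pairs.

For $n\ge2$, $\partial^n\theta$ solves the linearised equation with a source $\sum_ja_{ij}\Phi_{ij}$, where $\Phi$ is antisymmetric. Each term of $\Phi$ is $f^{(p)}$, with $p\ge2$, times a product of $p$ lower derivatives of $\theta_j-\theta_i$. Since $|f^{(p)}|\le c_p\rho^{(p-3)/4}$, the induction hypothesis gives $|\Phi|\le c_n\rho^{-1/4}\beta^2$.

For a pair at distance $r'$, Duhamel's formula and item 1 of the Lemma bound the $n$-th derivative of the phase difference by

$$\frac12\int\sum_{i,j}a_{ij}|q_i-q_j|\,|\Phi_{ij}|\,ds\le c_n\Lambda\max(r',\rho)\,\rho^{-1/4}\beta^2.$$

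For neighbours this is at most $c_n\beta$, which closes the induction. For $r'=r$ it gives

$$|\partial^nF|\le c_n\Lambda\rho^{1.85}/\xi\le c_n\qquad(n\ge2). \tag{D3}$$

**Integration by parts.** Fix all Gaussian variables except $x=\hat g\cdot\omega$, whose density is $\varphi(x)$. Apply the identity $\int\varphi\,e^{iF}dx=i\int(\varphi/F')'e^{iF}dx$ a total of $2n$ times. By (D2) and (D3), the result is at most $c_n(\xi/r)^n$ in modulus. The exceptional events and the reduction of Appendix A contribute $O(X^{-n})$. This proves (14). ∎

## Appendix E: Spin waves at arbitrary density

Here constants depend on $\rho$, $v_0$, $a$ and $p$, and $\|\cdot\|_p$ is the $L^p$ norm over all randomness. Let $t_*=L^{1+a}$ and $\tau=\sqrt{t_*}\ll L$.

The propagator of the linear dynamics is that of a walker $I(s)$ jumping from $i$ to $j$ at rate $a_{ij}(s)$. It is doubly stochastic, so it does not increase $W$. By linearity and stationarity of the motion,

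$$W(t)+W(t+t_*)\ge W_0(t_*),$$

where $W_0$ refers to the synchronised start. It suffices to bound $W_0(t_*)$ from below.

**Sums over jumps.** Start the walker from a uniformly chosen oscillator. For an antisymmetric $\Phi_{ij}(s)$ determined by the trajectories, let $J$ be the sum of $\Phi$ over the jumps up to a time $t\le t_*$. Let $B=\int_0^t\sum_ja_{Ij}\Phi_{Ij}\,ds$.

Then $J-B$ is a martingale, and $-J-B$ is the corresponding martingale for the time-reversed walk [13]. The degrees have bounded moments of all orders. For $\Phi_{ij}=\phi_j-\phi_i$, with $\phi$ stationary and exchangeable, the Burkholder-Rosenthal and Hölder inequalities give

$$\|J\|_p+\|B\|_p\lesssim\sqrt{t_*}\,\|\phi_1\|_{4p}. \tag{E1}$$

For bounded $\Phi$, the bound is $O(\sqrt{t_*})$.

**The walker is sub-ballistic.** Let $v_i$ be the $x$-component of the velocity, $z_N=\pi(N-1)/L^2$, and

$$\kappa_i=v_i-z_N^{-1}\sum_ja_{ij}(v_i-v_j).$$

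Given trajectory $i$, this is a sum of $N-1$ independent centred terms. Over a duration at most $\tau$, two oscillators meet at most once. Hence $\int a_{ij}(v_i-v_j)\,ds$ is bounded by 2 and has mean modulus $O(\tau/L^2)$. Rosenthal's inequality gives $\|\int\kappa_i\,ds\|_p\lesssim\sqrt\tau$ over any such interval.

Define

$$\bar\kappa_i(s)=\frac1\tau\int_0^\tau\kappa_i(s+s')\,ds',\qquad\phi_i(s)=\int_0^\tau\Big(1-\frac{s'}\tau\Big)\kappa_i(s+s')\,ds'.$$

Then $\|\bar\kappa_i\|_p\lesssim\tau^{-1/2}$, $\|\phi_i\|_p\lesssim\tau^{1/2}$, and

$$v_i=z_N^{-1}\sum_ja_{ij}(v_i-v_j)+\bar\kappa_i-\dot\phi_i.$$

Integrate this identity along the walk. The first term is of type $B$. The last gives boundary terms and a sum of type $J$. The spatial jumps of the walker form another sum of type $J$. By (E1), its unwrapped abscissa $Y$ therefore satisfies

$$\|Y_t-Y_0\|_p\lesssim\sqrt{t_*\tau}+t_*/\sqrt\tau\lesssim t_*^{3/4}. \tag{E2}$$

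**Resonant oscillators.** Let $k=2\pi/L$, let $x_i$ be the abscissa of oscillator $i$, and let $\zeta=N^{-1}\sum_ie^{ikx_i(t_*)}$. By Cauchy-Schwarz, $W_0^2(t_*)$ is at least the mean squared modulus of $N^{-1}\sum_i\theta_i(e^{ikx_i}-\zeta)$. The coefficient of $\omega_j$ in this sum is

$$\frac\sigma N\int_0^{t_*}\big(\mathbb E_{j,s}\,e^{ikY_{t_*}}-\zeta\big)\,ds,$$

where $\mathbb E_{j,s}$ averages over walkers leaving $j$ at time $s$. Comparing the integrand with $e^{ikx_j(0)}$, this coefficient has modulus at least $\sigma t_*/4N$ provided that

$$k|v_j|t_*\le\frac12\qquad\text{and}\qquad|\zeta|+\frac k{t_*}\int_0^{t_*}\mathbb E_{j,s}|Y_{t_*}-Y_s|\,ds\le\frac14.$$

The first event has probability $\gtrsim L/t_*=L^{-a}$. By (E2) and $\|\zeta\|_p\lesssim1/L$, the second fails with probability $\lesssim(t_*^{3/4}/L)^p$. Since $a<1/3$, this is $O(1/L)$ for large enough $p$. Summing the squared coefficients,

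$$W_0^2(t_*)\gtrsim\frac{\sigma^2t_*^2}N\cdot\frac L{t_*}\gtrsim\sigma^2L^a.$$

This proves (17). ∎

## References

[1] Y. Imry and S.-k. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] H. Sakaguchi, S. Shinomoto and Y. Kuramoto, Prog. Theor. Phys. **77**, 1005 (1987); H. Hong, H. Park and M. Y. Choi, Phys. Rev. E **72**, 036217 (2005).

[3] Y. Rouzaire and D. Levis, Phys. Rev. Lett. **127**, 088004 (2021).

[4] R. Großmann, F. Peruani and M. Bär, Phys. Rev. E **93**, 040102 (2016); D. Levis, I. Pagonabarraga and A. Díaz-Guilera, Phys. Rev. X **7**, 011028 (2017).

[5] Y. Rouzaire, P. Rahmani, I. Pagonabarraga, F. Peruani and D. Levis, *Activity leads to topological phase transition in 2D populations of heterogeneous oscillators*, Phys. Rev. Lett. (2025), arXiv:2407.19603.

[6] Y. Rouzaire, *Topological defects in out-of-equilibrium systems*, PhD thesis, arXiv:2605.02482, Chapter 6.

[7] L. Balents and M. P. A. Fisher, Phys. Rev. Lett. **75**, 4270 (1995); T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **76**, 3408 (1996); T. Haga, Phys. Rev. E **92**, 062113 (2015).

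[8] H. Ikeda, *Correlated noise and critical dimensions*, arXiv:2302.13666.

[9] T. Leighton and P. Shor, Combinatorica **9**, 161 (1989); N. García Trillos and D. Slepčev, *On the rate of convergence of empirical measures in ∞-transportation distance*, arXiv:1407.1157, Theorem 1.1 and Section 1.3.

[10] J. Nash, Amer. J. Math. **80**, 931 (1958).

[11] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994); A. Naddaf and T. Spencer, Commun. Math. Phys. **183**, 55 (1997).

[12] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus* (Cambridge University Press, 2012).

[13] T. J. Lyons and W. Zheng, Astérisque **157-158**, 249 (1988).
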